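\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\HK}{HK}
\newcommand{\op}{\mathrm{op}}

\title{A short proof of the classification of\\ Noetherian Hecke--Kiselman algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Okni\'nski and Wiertel proved that the Hecke--Kiselman algebra of a finite
oriented graph is right (or left) Noetherian if and only if every connected
component of the graph is an oriented cycle or is acyclic. We give a two-page
proof that uses only the defining relations and Hilbert's basis theorem. The
main step is an induction on word length. It shows that the algebra of an
oriented cycle is a finitely generated module over $K[z]$, where $z$ is the sum
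of the distinct products that use every generator exactly once.
\end{abstract}

\section{Introduction}

Let $\Theta$ be a finite oriented graph: it has no loops, and two vertices are
joined by at most one arrow. The \emph{Hecke--Kiselman monoid} $\HK_\Theta$ of
Ganyushkin and Mazorchuk \cite{GM} is generated by the vertices of $\Theta$,
subject to
\[
x^2=x,\qquad
xy=yx\ \text{ if $x,y$ are not adjacent},\qquad
xyx=yxy=xy\ \text{ if } x\to y .
\]
We write $C_n$ for this monoid when $\Theta$ is the oriented cycle
$x_1\to\cdots\to x_n\to x_1$, where $n\ge3$. A graph is \emph{acyclic} if it
contains no oriented cycle.

\begin{theorem}[Okni\'nski--Wiertel \cite{OW}]\label{main}
For every field $K$ and every finite oriented graph $\Theta$, the following
are equivalent.
\begin{enumerate}
\item[(1)] $K[\HK_\Theta]$ is right Noetherian.
\item[(2)] $K[\HK_\Theta]$ is left Noetherian.
\item[(3)] Every connected component of $\Theta$ is an oriented cycle or is acyclic.
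\item[(4)] The monoid $\HK_\Theta$ satisfies the ascending chain condition on right ideals.
\item[(5)] The monoid $\HK_\Theta$ satisfies the ascending chain condition on left ideals.
\end{enumerate}
\end{theorem}

This is Theorem~5.10 of \cite{OW} together with the remark that follows it.
Its hardest case is that $K[C_n]$ is Noetherian \cite[Theorem~5.9]{OW}.

\paragraph{Previous work.}
The only proof of Theorem~\ref{main} that we know in the literature is the
original one. It starts from the Gr\"obner basis of M\k{e}cel and Okni\'nski
\cite{MO2} and determines the normal forms of all but finitely many elements of
$C_n$. It then constructs an ideal chain whose factors are, up to finite sets,
semigroups of matrix type. A long case analysis and an induction on $n$ show
that their algebras are prime. The Noetherian property of $K[C_n]$ follows from
this, from its Gelfand--Kirillov dimension \cite{MO1}, and from the
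Small--Stafford--Warfield theorem \cite{SSW}. Disconnected graphs require a
further theorem on Noetherian PI-algebras \cite{ASZ}. The converse is proved by
two separate word arguments, one for each side. Later, Okni\'nski and Wiertel
\cite{OW2} built on this work to show that $K[C_n]$ is semiprime and finite over
its centre, and Lebed \cite{L} gave a diagrammatic normal form for $C_n$.

The cycle case can also be deduced from structure theorems for other algebras.
The algebra $K[C_n]$ is a quotient of an affine $0$-Hecke algebra, and its
associated graded algebra is a quotient of the affine nil-Temperley--Lieb
algebra. These two algebras are finite over finitely generated centres, by
Vign\'eras \cite{V} and by Benkart and Meinel \cite{BM} respectively. Such a
deduction only moves the work elsewhere: \cite{V} rests on an integral
Bernstein basis, and \cite{BM} on a normal form and a faithful representation
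on particle configurations.

\paragraph{What is new.}
Our contribution is a proof that uses none of the results above. Its only
outside ingredient is Hilbert's basis theorem.
\begin{itemize}
\item For the cycle, the single identity \eqref{key} shows that $K[C_n]$ is
generated as a right $K[z]$-module by the words of length at most $n^2$, for an
explicit element $z$. We need no normal form and no faithful representation,
and we do not need $z$ to be central. Disconnected graphs follow at once.
\item For the converse, one family of idempotents $e_x$ and their complements
$1-e_x$ treat the two sides together.
\end{itemize}
Sections~\ref{suff} and~\ref{nec} contain the whole proof.
Section~\ref{extra} gives two by-products. We do not reprove the matrix-type
description of $C_n$ in \cite{OW}, since our argument bypasses it.

\paragraph{Sources of ideas.}
Lemma~\ref{delete} and the finiteness of $\HK_\Theta$ for acyclic $\Theta$ are
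standard; see \cite{KM,AD,MO2}. Lemma~\ref{proj} is the projection lemma for
partially commutative words \cite{CP}. We include their short proofs.
Alternating words are familiar from fully commutative affine permutations
\cite{BJN}. The element $z$ is modelled on Postnikov's central elements of the
affine nil-Temperley--Lieb algebra \cite{P,BM}. The operators $1-e_x$ are a
version, on walks, of the linear representation in \cite[Section~3.2]{GM}, and
$x\mapsto1-x$ is a well-known involution of $0$-Hecke algebras. The walks $p_k$
of Section~\ref{nec} are, up to reversing arrows, the words used for one of the
two sides in \cite[Lemma~5.1]{OW}.

\paragraph{Conventions.}
Words are words in the vertices of $\Theta$, and $|w|$ is the length of $w$.
We write $u\sim v$ if $u$ and $v$ represent the same element of $\HK_\Theta$.
Inside the algebra, a word stands for the element it represents. Let
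$\Theta^{\op}$ be $\Theta$ with all arrows reversed. Reversing words identifies
$\HK_{\Theta^{\op}}$ with the opposite monoid of $\HK_\Theta$. So passing to
$\Theta^{\op}$ exchanges (1) with (2) and (4) with (5), and preserves (3).

\section{Cycles and acyclic graphs give Noetherian algebras}\label{suff}

\begin{lemma}\label{delete}
If the word $u$ contains no letter $y$ with $y\to x$, then $xux\sim xu$.
If $u$ contains no letter $y$ with $x\to y$, then $xux\sim ux$.
\end{lemma}

\begin{proof}
In the first case every letter $y$ of $u$ satisfies $xyx\sim xy$. The claim is
clear if $u$ is empty. If $u=yv$, induction gives
$xyvx\sim xy\,xvx\sim xy\,xv\sim xyv$. The second case follows by passing to
$\Theta^{\op}$.
\end{proof}

\subsection*{The oriented cycle}

Let $\Theta$ be the oriented cycle of length $n$. An \emph{edge} is a pair
$e=\{x,y\}$ of adjacent vertices. For a word $w$, let $w_e$ be the word obtained
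by erasing all letters outside $e$.

\begin{lemma}\label{proj}
If $u_e=v_e$ for every edge $e$, then $u\sim v$.
\end{lemma}

\begin{proof}
Use induction on $|u|$. If $u$ is empty, so is $v$. If $u=xu'$, then $v_e$
begins with $x$ for both edges $e$ containing $x$. Hence $v=axb$, where $a$
contains neither $x$ nor a neighbour of $x$, and so $v\sim xab$. Moreover
$u'_e=(ab)_e$ for every $e$, so $u'\sim ab$.
\end{proof}

Call $w$ \emph{alternating} if no $w_e$ has two equal consecutive letters.
If $w$ is not alternating, it has a factor $xux$ in which $u$ omits one of the
two neighbours of $x$. Exactly one arrow enters $x$ and exactly one leaves it,
so Lemma~\ref{delete} applies. Thus
\begin{equation}\label{short}
\text{every non-alternating word is equivalent to a shorter word.}\tag{A}
\end{equation}

A \emph{permutation word} is a word containing each vertex exactly once. Let
$z\in K[C_n]$ be the sum of the distinct elements of $C_n$ represented by
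permutation words.

\begin{proposition}\label{cycle}
$K[C_n]=\sum_{|v|\le n^2} v\,K[z]$.
\end{proposition}

\begin{proof}
The right-hand side $N$ is a subspace with $Nz\subseteq N$. We show by induction
on length that every word $w$ lies in $N$. We may assume that $|w|>n^2$ and,
by \eqref{short}, that $w$ is alternating.

The numbers of occurrences of two adjacent vertices in $w$ then differ by at
most one. If some vertex occurred at most once, every vertex would occur at
most $n$ times, giving $|w|\le n^2$. So every vertex occurs at least twice.

Let $c$ be the permutation word formed by the last occurrences of the vertices
in $w$, in the order in which they appear. Let $u$ be the word left when these
$n$ occurrences are erased. For each edge $e=\{x,y\}$, the last two letters of
$w_e$ are different, so they are the last $x$ and the last $y$ of $w$. Hence
$w_e=u_ec_e$, and $u_e$ is nonempty. By Lemma~\ref{proj}, $w\sim uc$.

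Write $z=c+\sum_{d\in D}d$, where $D$ is a set of permutation words
$d\not\sim c$. Then in $K[C_n]$
\begin{equation}\label{key}
w=uz-\sum_{d\in D}ud.\tag{B}
\end{equation}
By induction $u\in N$, so $uz\in N$. Let $d\in D$. By Lemma~\ref{proj} there is
an edge $e$ with $c_e\ne d_e$, say $c_e=xy$ and $d_e=yx$. Since $w$ is
alternating and $w_e=u_exy$, the word $u_e$ ends in $y$. So $(ud)_e=u_eyx$
contains $yy$, and $ud$ is not alternating. As $|ud|=|w|$, statement
\eqref{short} and induction give $ud\in N$. Now \eqref{key} gives $w\in N$.
\end{proof}

For example, take $n=3$ and $s=x_1x_2x_3$. The same computation with $w=s^2$
gives $s^2=sz-2sx_1x_2-3sx_1$.

\subsection*{Proof that (3) implies (1) and (2)}

The monoid of an acyclic graph is finite. Indeed, number its vertices
$x_1,\dots,x_m$ so that $x_i\to x_j$ implies $i<j$. Take a shortest word for a
given element, and let $x_j$ occur $k_j$ times in it. By Lemma~\ref{delete},
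some $x_i$ with $i<j$ lies between any two occurrences of $x_j$. Hence
$k_j\le1+k_1+\dots+k_{j-1}$, and the word has length less than $2^m$.

Now let $\Theta$ satisfy (3), and put $A=K[\HK_\Theta]$. Let $A_1,\dots,A_r$ be
the subalgebras generated by the components of $\Theta$. Each $A_i$ is a
homomorphic image of the algebra of its component. Therefore $A_i=U_iK[z_i]$
for some finite-dimensional subspace $U_i\subseteq A_i$ and some $z_i\in A_i$.
For a cycle this is Proposition~\ref{cycle}; for an acyclic component take
$U_i=A_i$ and $z_i=1$. Elements of different $A_i$ commute, so
\[
A=A_1\cdots A_r=U_1\cdots U_r\,B,\qquad\text{where } B=K[z_1,\dots,z_r].
\]
The algebra $B$ is commutative and finitely generated, so it is Noetherian by
Hilbert's basis theorem. Thus $A$, being a finitely generated right $B$-module,
is a Noetherian right $B$-module. Right ideals of $A$ are right $B$-submodules,
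so (1) holds. Applying this to $\Theta^{\op}$ gives (2).\qed

\section{All other graphs fail on both sides}\label{nec}

Distinct right ideals of a monoid span distinct right ideals of its algebra.
So (1) implies (4), and likewise (2) implies (5). It remains to show that if
(3) fails, then neither $\HK_\Theta$ nor $\HK_{\Theta^{\op}}$ satisfies the
ascending chain condition on right ideals.

A \emph{walk} is a nonempty word $a_0a_1\cdots a_m$ with
$a_0\to a_1\to\cdots\to a_m$ in $\Theta$. If (3) fails, some oriented cycle
$x_1\to\cdots\to x_n\to x_1$ is not a whole component. So it meets an arrow
that does not belong to it. Our goal is symmetric in $\Theta$ and
$\Theta^{\op}$, so after renumbering we may assume that this arrow is
$x_n\to q$, with $q\ne x_1$. (The vertex $q$ may lie on the cycle.) Then none
of the walks
\[
p_k=(x_1\cdots x_n)^k\,q\qquad(k\ge1)
\]
is a prefix of another.

Let $W$ be the vector space with basis the set of all walks. For each vertex
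$x$ define a linear operator $e_x$ on $W$, written on the right, by
\[
p\,e_x=\begin{cases}
p&\text{if $p$ ends in $x$},\\
px&\text{if $px$ is a walk},\\
0&\text{otherwise}.
\end{cases}
\]
Since $p\,e_x$ is zero or a walk ending in $x$, we have $e_x^2=e_x$, and
$e_xe_y=0$ unless $x=y$ or $x\to y$. Put $f_x=1-e_x$, which is also idempotent.
If $x,y$ are not adjacent, then $e_x,e_y$ commute, and so do $f_x,f_y$.
If $x\to y$, then $e_ye_x=0$, so
\[
e_ye_xe_y=e_xe_ye_x=e_ye_x.
\]
In this case also $f_yf_x=1-e_x-e_y$, so
\[
f_xf_yf_x=f_x(f_x-e_y)=f_xf_y,\qquad
f_yf_xf_y=(f_y-e_x)f_y=f_xf_y .
\]
Hence $x\mapsto e_x$ defines a right action of $\HK_{\Theta^{\op}}$ on $W$,
and $x\mapsto f_x$ defines a right action of $\HK_\Theta$ on $W$. Let $M$ be
either of these two monoids.

If a walk $p$ ends in $x$ and $x\to y$, then
\[
p\,e_y=py,\qquad p\,f_yf_x=p\,(1-e_x-e_y)=-py .
\]
So, up to sign, $M$ can extend any walk along any arrow leaving its last
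vertex. Starting from the one-letter walk $x_1$, we obtain elements $m_k\in M$
with $x_1\cdot m_k=\pm p_k$.

On the other hand, the span of the walks with prefix $p_j$ is invariant under
every $e_x$, hence under $M$. It contains $x_1\cdot m_j$, but it does not
contain $x_1\cdot m_k$ for $k\ne j$. Therefore $m_k\notin m_jM$ for $k\neq j$,
and the right ideals $m_1M\cup\dots\cup m_kM$ form a strictly increasing chain.
This completes the proof of Theorem~\ref{main}.\qed

\section{Two by-products}\label{extra}

The proof never divides, so it extends to arbitrary coefficients.

\begin{corollary}
Let $R$ be a nonzero ring, not necessarily commutative. Then $R[\HK_\Theta]$ is
right Noetherian if and only if $R$ is right Noetherian and $\Theta$
satisfies \textup{(3)}. The same holds on the left.
\end{corollary}

\begin{proof}
Suppose that $R$ is right Noetherian and (3) holds. Section~\ref{suff}, with
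$\mathbb Z$ in place of $K$, shows that $\mathbb Z[\HK_\Theta]$ is a finitely
generated right module over $\mathbb Z[z_1,\dots,z_r]$. So $R[\HK_\Theta]$ is a
finitely generated right module over its subring $R[z_1,\dots,z_r]$. This
subring is a quotient of a polynomial ring over $R$, so it is right Noetherian,
and hence so is $R[\HK_\Theta]$.

Conversely, if $R[\HK_\Theta]$ is right Noetherian, so is its quotient $R$.
Also (4) holds, as in Section~\ref{nec}, and hence so does (3). For the
left-hand version, pass to opposite rings.
\end{proof}

In \cite{OW}, a theorem of Anan'in on Noetherian PI-algebras is used to deduce
that $K[C_n]$ embeds in a matrix algebra over a field. Proposition~\ref{cycle}
gives this directly.

\begin{corollary}
$K[C_n]$ embeds in a matrix algebra over the polynomial ring $K[t]$.
\end{corollary}

\begin{proof}
Let $t$ act on $A=K[C_n]$ as right multiplication by $z$. Then $A$ is a
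finitely generated $K[t]$-module, and left multiplications are $K[t]$-linear.
Write $A=F\oplus T$, where $F$ is free and $T$ is the torsion submodule. Choose
$0\ne g\in K[t]$ with $Tg=0$. Then $Ag\subseteq F$, so $T\cap Ag=0$. Hence $A$
acts faithfully on $A/T\oplus A/Ag$ by left multiplication. The first summand
is free of finite rank over $K[t]$, and the second is finite-dimensional over
$K$. This gives an embedding by block diagonal matrices over $K[t]$.
\end{proof}

\end{document}
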